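\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\av}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title[Global existence for the isotropic Boltzmann equation]{Monotone quantities and global existence for the isotropic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isotropic Boltzmann equation is a model for the non-cutoff Boltzmann equation. It was introduced by Snelson, who constructed global smooth space homogeneous solutions in a thin part of the very soft potentials range $-d<\gamma<-2s$. We prove global existence in this entire range when $d=2$, and when $d=3$ and $s\geq \frac12$. More generally, we treat $\gamma\geq-\max\{2+2s,\frac94\}$ when $d=3$, and $\gamma>-\frac d2-s$ in every dimension.

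The proof rests on three monotonicity properties. A Riesz potential of the solution is nonincreasing in time at every point, the maximum is nonincreasing when $\gamma\geq -2$, and in dimension three the $L^3$ norm is nonincreasing when $-2-2s\leq\gamma<-2$.\\
\noindent\textbf{MSC(2020)}: 35Q20, 35B60, 35R11.\\
\noindent\textbf{Keywords}: Boltzmann equation, very soft potentials, global existence, Riesz potential
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: very soft potentials}
The non-cutoff Boltzmann collision operator, with kinetic exponent $\gamma$ and angular singularity of order $2s$, is the sum of a nonlocal diffusion and a reaction term proportional to $f[f\ast|\cdot|^\gamma]$. For very soft potentials, $\gamma+2s<0$, bounds on mass, energy, and entropy are too weak to make the reaction a lower-order term. The critical Lebesgue exponent is
\begin{equation}\label{e:critical}
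p_c=\frac{d}{d+\gamma+2s}>1,
\end{equation}
so one looks for additional monotone quantities. This article finds such quantities for the isotropic model of Snelson \cite{Sn}, which has the same scaling and, up to a constant, the same reaction term.

\subsection{The isotropic Boltzmann model}
Throughout, $d\geq 2$, $0<s<1$, and $-d<\gamma<-2s$. The homogeneous isotropic Boltzmann equation for $f(t,v)\geq 0$, $v\in\R^d$, is
\begin{equation}\label{e:main}
\partial_t f=Q(f,f),\qquad f(0,\cdot)=\fin,
\end{equation}
where
\begin{equation}\label{e:Q}
Q(f,g)(v)=\mathrm{p.v.}\int_{\R^d}\int_{\R^d}\frac{|v-v_*+w|^{\gamma+2s}}{|w|^{d+2s}}\,[g(v+w)f(v_*-w)-g(v)f(v_*)]\dd v_*\dd w .
\end{equation}
We have removed the normalizing constant of \cite{Sn} by rescaling time. The main theorem of \cite{Sn} gives a global smooth solution for smooth, rapidly decaying data, provided $d\geq 3$ and
\begin{equation}\label{e:old}
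\max\Big\{-\frac{d+4s}3,\ -2s-\frac{4s}d\Big\}\leq\gamma<-2 .
\end{equation}
Its proof shows that the $L^2$ norm is nonincreasing, by means of a sharp fractional Hardy inequality. To our knowledge, the range \eqref{e:old} has not been enlarged since.

\subsection{Main result}
We work in the Fr\'echet space $X=L^1(\R^d)\cap\bigcap_{k\geq0}H^k(\R^d)$, and write $\vv=(1+|v|^2)^{1/2}$.

\begin{theorem}\label{t:main}
Let $0<s<1$ and $-d<\gamma<-2s$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $d=2$;
\item[(ii)] $d=3$ and $\gamma\geq-\max\{2+2s,\frac94\}$;
\item[(iii)] $d\geq4$ and $\gamma>-\frac d2-s$.
\end{enumerate}
Let $0\leq \fin\in X$, and in case (iii) assume also that $\vv^d\fin$ is bounded. Then \eqref{e:main} has a unique nonnegative solution $f\in C^\infty([0,\infty);X)$. Its mass is conserved, and $[f(t)\ast|\cdot|^{-d-\gamma}](v)$ is nonincreasing in $t$ for every $v\in\R^d$.
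\end{theorem}

The condition on $\gamma$ in (ii) is automatic for $s\geq\frac12$. In particular, the theorem covers all the very soft exponents $\gamma=1-4s$, $\frac12<s<1$, that come from inverse power law forces in three dimensions. None of these satisfies \eqref{e:old}, which for $d=3$ requires $s>\frac34$ and $\gamma\geq-1-\frac43s$. For $d\geq4$, the interval \eqref{e:old} has length less than $4/d$, and (iii) replaces it by a larger interval of length $\frac d2-s$.

The proof uses three a priori estimates. The first is the pointwise monotonicity in the theorem, which holds for all $d$, $\gamma$, and $s$ (Theorem \ref{t:potential}). It comes from the classical star--triangle identity, and it is subcritical exactly when $\gamma>-\frac d2-s$. The second is a maximum principle for $\gamma\geq-2$ (Theorem \ref{t:max}), which holds although the reaction term is positive. The third is the monotonicity of certain $L^p$ norms with $p\geq3$ in dimension three (Theorem \ref{t:Lp}).

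For this last estimate, we write the derivative of $\int f^p$ as an average over triangles in velocity space. A Hardy inequality treats the value of $f$ at one vertex as an arbitrary weight, and becomes too weak as $\gamma\to-3$. We use the fact that the same function appears at all three vertices. Exchanging their roles gives a lower bound for the oscillation of $f^{p/2}$ that remains effective near $\gamma=-3$.

\subsection{Local existence}
If $f\geq0$ is nonzero and compactly supported, then $Q(f,f)(v)\approx|v|^{\gamma-d}$ for large $|v|$, so rapid decay cannot be expected to propagate. We therefore do not use the weighted local theory of \cite{Sn}, and prove the following unweighted result.

\begin{theorem}\label{t:local}
Let $d\geq2$, $0<s<1$, $-d<\gamma<-2s$, and $0\leq\fin\in X$. Then \eqref{e:main} has a unique maximal nonnegative solution $f\in C^1([0,T_*);X)$. It belongs to $C^\infty([0,T_*);X)$ and conserves mass. If $T_*<\infty$, then $f$ is unbounded on $[0,T_*)\times\R^d$.
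\end{theorem}

\subsection{Comparison with the isotropic Landau and true Boltzmann equations}
After normalization, the limit $s\to1$ of \eqref{e:main} is the isotropic Landau equation of Krieger--Strain \cite{KS}. Gressman--Krieger--Strain \cite{GKS} proved a nonlinear inequality for its Coulomb case by symmetrizing the weight and the unknown, an idea that is a precursor of our Lemma \ref{l:cross}. Gualdani--Guillen treated radially decreasing data in \cite{GG16}, and introduced the Hardy inequality method in \cite{GG22}. Rough stationary solutions were recently constructed in \cite{GGN}.

Guillen--Silvestre \cite{GS} ruled out blow-up for the homogeneous Landau equation by proving that the Fisher information decreases. Their method was carried over to the Boltzmann equation by Imbert--Silvestre--Villani \cite{ISV}, and to the isotropic Landau equation with $d=3$ and $\gamma\in[-3,-2]$ by Bowman--Ji \cite{BJ}. These results do not include \eqref{e:main}. It is nonlocal, and its collisions do not preserve the spheres on which the analysis of \cite{ISV} takes place. The need for a new approach to \eqref{e:main} near $\gamma=-3$ is pointed out in \cite{BJ}.

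We do not use the Fisher information. For $d\geq3$ it controls the $L^{d/(d-2)}$ norm, which by \eqref{e:critical} is subcritical only for $\gamma+2s>-2$. Theorem \ref{t:main} goes below this threshold when $d>4+2s$, and when $d=3$ and $s<\frac18$.

\subsection{Open problems}
The natural conjecture is global existence for all $-d<\gamma<-2s$, and we have neither proved nor disproved it. The remaining cases are
\[
d=3,\quad -3<\gamma<-\max\{2+2s,\tfrac94\},\qquad\text{and}\qquad d\geq4,\quad -d<\gamma\leq-\tfrac d2-s.
\]
The exponents in Theorem \ref{t:Lp} are not optimized. However, $p_c\to\infty$ as $(\gamma,s)\to(-d,0)$, while the maximum of a solution can increase whenever $\gamma<-2$ (see the end of Section \ref{s:max}). This suggests that the full conjecture requires a quantity other than a Lebesgue norm.

\subsection{Notation}
We set
\[
\mu=-\gamma-2s>0,\qquad m=d+\gamma>0,\qquad\text{so that}\quad \mu+m+2s=d.
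\]
A \emph{solution} always means one given by Theorem \ref{t:local}. We write $\MM_\rho g(v)$ for the mean of $g$ over the sphere of center $v$ and radius $\rho$. We fix a unit vector $\ee$, and let $\E_r$ denote the mean over $z\in\partial B_r(\ee)$. The symbol $\lesssim$ denotes inequality up to a constant.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects formulas for $Q$, and Section \ref{s:mono} proves the three monotonicity results. Section \ref{s:Linfty} turns them into $L^\infty$ bounds, and Section \ref{s:global} deduces Theorem \ref{t:main}. Theorem \ref{t:local} is proved in Section \ref{s:local}, independently of Sections \ref{s:mono}--\ref{s:global}. Appendix \ref{s:app} verifies two elementary inequalities.

\section{Basic properties and tools}\label{s:prelim}

\subsection{Integro-differential form}\label{s:form}
Let
\[
\LL g(v)=\mathrm{p.v.}\int_{\R^d}\frac{g(v+w)-g(v)}{|w|^{d+2s}}\dd w ,
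\]
which is a positive multiple of $-(-\Delta)^sg$, and let $G=c\,|\cdot|^{2s-d}$ be the fundamental solution of $-\LL$. Since $2s<-\gamma<d$, the Riesz composition formula \cite[Chapter I]{La} gives a constant $c_R>0$ with
\begin{equation}\label{e:riesz}
c_R\,G\ast|\cdot|^\gamma=|\cdot|^{-\mu}.
\end{equation}
Define
\[
a[f]=f\ast|\cdot|^{-\mu},\qquad h[f]=-\LL a[f]=c_R\,f\ast|\cdot|^\gamma .
\]
We write $a$ and $h$ when $f$ is understood. Carrying out the $v_*$ integral in \eqref{e:Q} gives
\begin{equation}\label{e:carleman}
Q(f,g)=a\LL g-g\LL a=a\LL g+hg.
\end{equation}

By the Gagliardo--Nirenberg inequalities, $X\subset W^{j,q}$ for all $j\geq0$ and $1<q\leq\infty$. Each kernel $|\cdot|^{-\beta}$ with $0<\beta<d$ lies in $L^1+L^{q'}$ when $q$ is close to $1$. Hence, for $f\in X$, all derivatives of $a$ and $h$ are bounded, and $\LL a[f]=a[\LL f]$.

On compact time intervals, a solution tends to zero uniformly as $|v|\to\infty$. Considering the first contact with $M+\eps t$ therefore gives the following principle, for any $M_0\geq0$:
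\begin{equation}\label{e:principle}
\begin{gathered}
\text{if $Q(f,f)\leq0$ at every maximum point of $f(t,\cdot)$ at which $f>M_0$,}\\
\text{then } f\leq\max\{M_0,\|\fin\|_{L^\infty}\}.
\end{gathered}
\end{equation}

\subsection{Spherical means}
The next formula uses the symmetry between the two outgoing particles to treat the shorter of the two displacements as the jump.

\begin{lemma}\label{l:fold}
Let $W(r)=r^{-2s}+r^{m+2s}$. For $f\in X$,
\begin{equation}\label{e:fold}
Q(f,f)=|\mathbb S^{d-1}|^2\int_0^1W(r)\int_0^\infty\big[\MM_{r\rho}f\;\MM_\rho f-f\,\MM_{r\rho}\MM_\rho f\big]\rho^{m-1}\dd\rho\,\frac{\mathrm dr}r .
\end{equation}
The integral converges absolutely, with a bound independent of $v$.
\end{lemma}

\begin{proof}
In polar coordinates, \eqref{e:carleman} reads
\[
Q(f,f)=|\mathbb S^{d-1}|^2\int_0^\infty\!\!\int_0^\infty\big[\MM_{\sigma}f\,\MM_\rho f-f\,\MM_{\sigma}\MM_\rho f\big]\sigma^{-2s}\rho^{m+2s}\,\frac{\mathrm d\rho}\rho\frac{\mathrm d\sigma}\sigma .
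\]
The bracket equals $(\MM_\sigma f-f)\MM_\rho f-f\MM_\rho(\MM_\sigma f-f)$, and $\|\MM_\sigma f-f\|_{L^q}\lesssim\min\{1,\sigma^2\}$ for $1<q\leq\infty$. This gives absolute convergence. The bracket is also symmetric in $(\sigma,\rho)$. Exchange the two variables on $\{\sigma>\rho\}$, and then set $\sigma=r\rho$.
\end{proof}

\subsection{The star--triangle identity}
The following is a form of a classical identity from conformal field theory \cite{DPP}. We include its usual proof by inversion.

\begin{lemma}\label{l:star}
For $g\in X$ and $y\neq0$,
\[
\int_{\R^d}|v|^{-m}|v-y|^{-\mu}\LL g(v)\dd v=-c_R\int_{\R^d}|y|^{2s}|v|^{-m-2s}|v-y|^\gamma g(v)\dd v.
\]
\end{lemma}

\begin{proof}
Write $x^*=x/|x|^2$, so that $|x^*-y^*|=|x-y|/(|x||y|)$. By \eqref{e:riesz},
\[
c_R\int G(x^*-z)|z-y^*|^\gamma\dd z=|x^*-y^*|^{-\mu}.
\]
Substitute $z=v^*$, $\mathrm dz=|v|^{-2d}\dd v$, and divide by $|x|^{d-2s}|y|^\mu$. The result is
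\[
c_R\int G(x-v)\,|y|^{2s}|v|^{-m-2s}|v-y|^\gamma\dd v=|x|^{-m}|x-y|^{-\mu}.
\]
Now integrate against $\LL g(x)$ and use $G\ast\LL g=-g$. Fubini's theorem applies because the right-hand side is integrable against $|\LL g|$.
\end{proof}

\section{Time-independent bounds}\label{s:mono}

\subsection{A decreasing Riesz potential}

\begin{theorem}\label{t:potential}
For every solution, $U=f\ast|\cdot|^{-m}$ satisfies $\partial_tU\leq0$ everywhere.
\end{theorem}

\begin{proof}
By translation invariance it is enough to consider the origin. The functions $|v|^{-m}a|\LL f|$ and $|v|^{-m}hf$ are integrable. Thus \eqref{e:carleman} and Lemma \ref{l:star} give
\[
\begin{split}
\partial_tU(t,0)&=c_R\iint f(v)f(y)|v-y|^\gamma\,|v|^{-m-2s}\big(|v|^{2s}-|y|^{2s}\big)\dd v\dd y\\
&=\frac{c_R}2\iint f(v)f(y)|v-y|^\gamma\big(|v|^{-m-2s}-|y|^{-m-2s}\big)\big(|v|^{2s}-|y|^{2s}\big)\dd v\dd y .
\end{split}
\]
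The last two factors have opposite signs.
\end{proof}

\subsection{A maximum principle}\label{s:max}

\begin{theorem}\label{t:max}
If $\gamma\geq-2$, then $\|f(t)\|_{L^\infty}$ is nonincreasing for every solution.
\end{theorem}

\begin{proof}
At a maximum point $v_0$ we have $\MM_{r\rho}f\leq f$. Also $\MM_{r\rho}\MM_\rho f=\E_r\,\MM_{\rho|z|}f$. Rescaling $\rho$ in the second term of \eqref{e:fold}, we find
\begin{equation}\label{e:atmax}
Q(f,f)(v_0)\leq\frac{|\mathbb S^{d-1}|}{c_R}\,f(v_0)h(v_0)\int_0^1W(r)\big(1-\E_r|z|^{-m}\big)\frac{\mathrm dr}r .
\end{equation}
Since $m\geq d-2$, the function $|z|^{-m}$ is subharmonic in $B_1(\ee)$, so $\E_r|z|^{-m}\geq1$. Now apply \eqref{e:principle}.
\end{proof}

The condition on $\gamma$ is sharp. Equality holds in \eqref{e:atmax} when $f=\mathbf 1_{B_1}$ and $v_0=0$, and for $\gamma<-2$ the function $|z|^{-m}$ is strictly superharmonic. So the maximum initially increases if $\fin$ is a fine enough mollification of $\mathbf 1_{B_1}$.

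\subsection{$L^p$ bounds in dimension three}

\begin{theorem}\label{t:Lp}
Let $d=3$ and $-3<\gamma<-2$. Assume either
\[
\text{\rm(a)}\quad \gamma+2s\geq-2\ \text{ and }\ 3\leq p\leq3.01,\qquad\text{or}\qquad\text{\rm(b)}\quad \gamma\geq-\tfrac94\ \text{ and }\ p=4 .
\]
Then $\int f^{p-1}Q(f,f)\dd v\leq0$ for all $0\leq f\in X$. Consequently, the $L^p$ norm of every solution is nonincreasing.
\end{theorem}

Exponents slightly above $3$ are included in (a) in order to reach the endpoint $\gamma+2s=-2$ in Theorem \ref{t:main}. For the rest of this section, $d=3$, $0<m<1$, $p\geq3$, and $0\leq f\in X$ is not identically zero. We put $g=f^{p/2}$.

For $z\in\R^3$, regard $f_z=f(v+\rho Oz)$ as a function of $(v,\rho,O)\in\R^3\times(0,\infty)\times O(3)$, and define $g_z$ likewise. For a function $F$ of these variables, let
\[
\av{F}=\frac1Z\int_{\R^3}\int_0^\infty\int_{O(3)}F\dd O\,\rho^{m-1}\dd\rho\dd v,\qquad Z=\frac1{4\pi c_R}\int f^ph\dd v,
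\]
where $\mathrm dO$ is the Haar probability measure. By scaling and the choice of $Z$,
\begin{equation}\label{e:pair}
\av{f_yf_z^p}=|y-z|^{-m}\qquad(y\neq z).
\end{equation}
We describe the triangle with vertices $0,\ee,z$ by
\[
r=|z-\ee|,\qquad \ell=|z|,\qquad x=\log\ell,\qquad\theta=\text{the angle between $z$ and $\ee$}.
\]
For $r<1$, the variable $\ell$ has density $\ell/(2r)$ on $(1-r,1+r)$ under $\E_r$.

Let $D(\xi,\eta)=\xi^p+(p-1)\eta^p-p\,\xi\eta^{p-1}\geq0$. Multiplying \eqref{e:fold} by $pf^{p-1}$ and using \eqref{e:pair}, we obtain
\begin{equation}\label{e:Lp-id}
\begin{split}
\frac{p}{(4\pi)^2Z}\int f^{p-1}Q(f,f)\dd v&=p\int_0^1W(r)\,\E_r\Big[\av{f_0f_\ee^{p-1}f_z}-\ell^{-m}\Big]\frac{\mathrm dr}r\\
&=\int_0^1W(r)\,\E_r\Big[(p-1)(1-\ell^{-m})-\av{f_0D(f_z,f_\ee)}\Big]\frac{\mathrm dr}r .
\end{split}
\end{equation}
The two terms in the last line are separately integrable in $r$, since $\E_r[1-\ell^{-m}]=O(r^2)$. We first compare the dissipative term with the quadratic quantity
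\[
E(z)=\av{f_0(g_z-g_\ee)^2}=1+\ell^{-m}-2\av{f_0g_\ee g_z}.
\]

\begin{lemma}\label{l:SV}
Let $\omega=\frac53$ where $r<\ell<1$, and $\omega=1$ elsewhere. Then
\[
\int_0^1W(r)\,\E_r\av{f_0D(f_z,f_\ee)}\,\frac{\mathrm dr}r\geq\int_0^1W(r)\,\E_r[\omega E]\,\frac{\mathrm dr}r .
\]
\end{lemma}

\begin{proof}
Put $\delta=(\xi^{p/2}-\eta^{p/2})^2$. We have
\[
D(\xi,\eta)\geq\delta,\qquad D(\xi,\eta)+D(\eta,\xi)=p(\xi-\eta)(\xi^{p-1}-\eta^{p-1})\geq\tfrac{4(p-1)}p\,\delta\geq\tfrac83\delta .
\]
The first is the AM--GM inequality $p\,\xi\eta^{p-1}\leq2(\xi\eta)^{p/2}+(p-2)\eta^p$. The second is the Stroock--Varopoulos inequality, which is Cauchy--Schwarz applied to $\int_\eta^\xi t^{p/2-1}\dd t$. It follows that
\begin{equation}\label{e:SV}
k\,D(\xi,\eta)+k'D(\eta,\xi)\geq\big(\tfrac53k+k'\big)\delta\qquad\text{for }0\leq k\leq k'.
\end{equation}

Use the variables $(v_0,v_1,v_2)=(v,\,v+\rho Oz,\,v+\rho O\ee)$, and let $\ell_{ij}=|v_i-v_j|$. Up to a constant factor, the left-hand side of the lemma is
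\[
\iiint_{\ell_{12}<\ell_{02}}\big(\ell_{12}^{-3-2s}\ell_{02}^{-\mu}+\ell_{12}^{-\mu}\ell_{02}^{-3-2s}\big)\,f(v_0)\,D\big(f(v_1),f(v_2)\big)\dd v_0\dd v_1\dd v_2 .
\]
The right-hand side is the same expression with $\omega\delta$ in place of $D$. The exchange $v_1\leftrightarrow v_2$ maps $\{\ell_{12}<\ell_{01}<\ell_{02}\}$, which is the region $r<\ell<1$, onto $\{\ell_{12}<\ell_{02}<\ell_{01}\}$, which is the region $\ell>1$. The kernel increases under this map, because it is decreasing in $\ell_{02}$. Apply \eqref{e:SV} to these paired triples, and $D\geq\delta$ to the others.
\end{proof}

The next lemma is where we use that the weight $f_0$ and the function $g$ come from the same $f$.

\begin{lemma}\label{l:cross}
The function $\varphi(z)=\ell^{m/2}\av{f_0g_\ee g_z}$ satisfies
\begin{equation}\label{e:cross}
\varphi(z)\leq\big(\min\{1,\ell\}/r\big)^{m/2}\qquad\text{for all }z\neq0,\ee .
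\end{equation}
Moreover, there is a probability measure $\nu$ on $\{0,1,2,\dots\}\times\R$ such that
\begin{equation}\label{e:spectral}
\varphi(z)=\int P_n(\cos\theta)\cos(\tau x)\dd\nu(n,\tau),
\end{equation}
where $P_n$ is the Legendre polynomial, and
\begin{equation}\label{e:constraint}
\int\big(1-\mathbf 1_{\{n=0\}}\cos(\tau y)\big)\dd\nu\geq1-e^{-my/2}\qquad\text{for all }y>0 .
\end{equation}
\end{lemma}

\begin{proof}
We factor
\[
f_0g_\ee g_z=(f_zf_\ee^p)^{\frac12}\,(f_0f_z^p)^{\frac{p-2}{2(p-1)}}\,(f_zf_0^p)^{\frac1{2(p-1)}} .
\]
H\"older's inequality and \eqref{e:pair} give $\av{f_0g_\ee g_z}\leq(r\ell)^{-m/2}$. Exchanging the roles of $\ee$ and $z$ gives $\av{f_0g_\ee g_z}\leq r^{-m/2}$. This proves \eqref{e:cross}.

For each $v$, the function $u_v(\lambda,\sigma)=e^{m\lambda/2}g(v+e^\lambda\sigma)$ lies in $L^2(\R\times\mathbb S^2)$, and
\[
\varphi(z)=\frac1Z\int f(v)\int_\R\int_{O(3)}u_v(\lambda,O\ee)\,u_v(\lambda+x,Oz/\ell)\dd O\dd\lambda\dd v .
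\]
Take the Fourier transform in $\lambda$, and expand in spherical harmonics in $\sigma$. Plancherel's theorem and the Funk--Hecke formula give \eqref{e:spectral} with $\nu\geq0$. The mass of $\nu$ is $\varphi(\ee)=1$.

Finally, average \eqref{e:spectral} over the sphere $|z|=e^y$. Only $n=0$ contributes. By Newton's theorem, the mean of $r^{-1}$ over this sphere is $e^{-y}$. By \eqref{e:cross} and Jensen's inequality, the mean of $\varphi$ is therefore at most $e^{-my/2}$.
\end{proof}

\begin{lemma}\label{l:diss}
For $0<r<1$ we have $\E_r[\omega E]\geq mL(r)$, where
\begin{equation}\label{e:L}
L(r)=\begin{cases}0.435\,(3/2)^{-m/2}\,r^2,& r\leq\frac12,\\[4pt]
0.163\cdot2^{-m/2}\,r+\dfrac{(2r-1)^2}{8r^2},& r>\frac12 .\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We begin with the region $\ell>r$. Write $\E_r'[F]=\E_r[\omega\mathbf 1_{\{\ell>r\}}F]$ and $u=\min\{1,(1-r)/r\}$. In this region, $\ell$ ranges over $(1-ur,1+r)$. Since $1-\cos\theta=(r^2-(\ell-1)^2)/(2\ell)$, direct integration gives
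\begin{equation}\label{e:A}
\begin{split}
A_1&:=\E'_r[1-\cos\theta]=\frac{r^2}6\Big(1+\frac52u-\frac56u^3\Big),\\
A_2&:=\frac{24}{25}\,\E_r'\Big[\frac{(\ell-1)^2}\ell\Big]=\frac{24}{25}\cdot\frac{r^2}6\Big(1+\frac53u^3\Big).
\end{split}
\end{equation}
Let $y=\sqrt{A_2/A_1}$. Lemma \ref{l:symbol} shows that for all $n$ and $\tau$,
\begin{equation}\label{e:symbol}
\E_r'\big[1-P_n(\cos\theta)\cos(\tau x)\big]\geq A_1\big(1-\mathbf 1_{\{n=0\}}\cos(\tau y)\big),\qquad \E'_r[x^2]\geq A_2 .
\end{equation}
Integrating against $\nu$ and using \eqref{e:constraint}, we get
\[
\E'_r[1-\varphi]\geq A_1\Big(\frac{my}2-\frac{m^2y^2}8\Big)=\frac m2\sqrt{A_1A_2}-\frac{m^2}8A_2 .
\]
Since $\varphi\leq1$ and $\ell\leq1+r$,
\[
E=2\ell^{-m/2}\big(\cosh\tfrac{mx}2-\varphi\big)\geq2(1+r)^{-m/2}\big(\tfrac{m^2x^2}8+1-\varphi\big).
\]
Hence $\E_r'[E]\geq m(1+r)^{-m/2}\sqrt{A_1A_2}$.

For $r\leq\frac12$ we have $u=1$, so $\sqrt{A_1A_2}=\frac49\sqrt{24/25}\,r^2\geq0.435r^2$, which proves the lemma in this case. For $r>\frac12$, the product of the two polynomials in $u$ in \eqref{e:A} is at least $1+\frac52u+\frac56u^3\geq(1+u)^2=r^{-2}$. Thus $\sqrt{A_1A_2}\geq0.163r$.

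For $r>\frac12$, the region $\ell<r$ also contributes. There \eqref{e:cross} gives
\[
E\geq1+\ell^{-m}-2r^{-m/2}\geq\ell^{-m}-r^{-m}\geq m\log(r/\ell).
\]
Using $2u\log u\geq u^2-1$, we find
\[
\frac1{2r}\int_{1-r}^r\ell\log\frac r\ell\dd\ell=\frac r8\big(1-u^2+2u^2\log u\big)\geq\frac r8(1-u^2)(1-u)=\frac{(2r-1)^2}{8r^2}.
\]
Adding the two contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lp}]
Let $R(r)=m^{-1}\E_r[1-\ell^{-m}]$. By Lemmas \ref{l:SV} and \ref{l:diss}, the right-hand side of \eqref{e:Lp-id} is at most
\[
-m\int_0^1W(r)\big[L(r)-(p-1)R(r)\big]\frac{\mathrm dr}r .
\]
This integral no longer involves $f$. It is nonnegative in both cases, by Lemma \ref{l:constants}.
\end{proof}

\section{Global upper bounds}\label{s:Linfty}

In this section, $f$ is a solution on $[0,T)$ with $T<\infty$ and $\fin\not\equiv0$. Constants may depend on $T$ and $\fin$, but not on $t\in[0,T)$. No moment estimates are needed.

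\begin{lemma}\label{l:lower}
If $a$ is bounded on $[0,T)\times\R^d$, then $a\gtrsim\vv^{-\mu}$ there.
\end{lemma}

\begin{proof}
Choose a nonzero $\phi\in C_c^\infty$ with $0\leq\phi\leq\fin$. Since $\LL\phi>0$ wherever $\phi=0$, the set $\{\LL\phi\leq0\}$ is a compact subset of $\{\phi>0\}$. Hence $a\LL\phi\geq-\lambda\phi$ for some $\lambda>0$. The function $F=f-e^{-\lambda t}\phi$ satisfies $\partial_tF\geq a\LL F$, vanishes at infinity, and is initially nonnegative. By the minimum principle, $F\geq0$. Thus $a\geq e^{-\lambda T}a[\phi]\gtrsim\vv^{-\mu}$.
\end{proof}

The following estimate at a maximum point is in the spirit of \cite{Si} and \cite{Sn}.

\begin{lemma}\label{l:maxpoint}
Suppose that $f(t,\cdot)$ attains its maximum $M$ at $v_0$, and that $\int_{B_r(v_0)}f\leq\frac12M|B_r|$. Then
\[
Q(f,f)(v_0)\leq Mr^{-2s}\big(CMr^{m+2s}-c\,a(v_0)\big),
\]
where $c,C>0$ depend only on $d$, $\gamma$, and $s$.
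\end{lemma}

\begin{proof}
We have $-\LL f(v_0)\geq r^{-d-2s}\int_{B_r(v_0)}(M-f)\geq\frac12|B_1|Mr^{-2s}$. Splitting the integral that defines $h$ at radius $Kr$ gives
\[
h(v_0)\leq CM(Kr)^m+c_R(Kr)^{-2s}a(v_0).
\]
Choose $K$ with $c_RK^{-2s}=\frac14|B_1|$, and use \eqref{e:carleman}.
\end{proof}

\begin{proposition}\label{p:potential}
If $\gamma>-\frac d2-s$ and $\vv^d\fin$ is bounded, then $f$ is bounded on $[0,T)\times\R^d$.
\end{proposition}

\begin{proof}
The condition on $\gamma$ says that $m>\mu$. Splitting the convolution at distance $\vv/2$ from $v$ shows that $U(0,v)\leq C_1\vv^{-m}$. By Theorem \ref{t:potential}, this bound holds for all $t$. Thus $a\leq U+\|f\|_{L^1}$ is bounded, and Lemma \ref{l:lower} applies. We also have $\int_{B_r(v)}f\leq C_1r^m\vv^{-m}$.

At a maximum point $v_0$ with value $M$, define $r$ by $\frac12M|B_r|=C_1r^m\langle v_0\rangle^{-m}$. Then $r\lesssim M^{-1/(d-m)}$, and
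\[
Mr^{m+2s}=Mr^{d-\mu}\lesssim r^{m-\mu}\langle v_0\rangle^{-m}\lesssim r^{m-\mu}a(v_0).
\]
By Lemma \ref{l:maxpoint}, $Q(f,f)(v_0)<0$ once $M$ exceeds a fixed constant. Apply \eqref{e:principle}.
\end{proof}

An $L^p$ bound carries no decay to offset the degeneracy of $a$ at infinity. In the next proof, a moving barrier keeps the large values of $f$ in a bounded set.

\begin{proposition}\label{p:Lp}
Suppose that $\sup_{t<T}\|f(t)\|_{L^p}<\infty$ for some $p$ with $d/p<m+\min\{1,2s\}$. Then $f$ is bounded on $[0,T)\times\R^d$.
\end{proposition}

\begin{proof}
Choose $\alpha$ with $\max\{m,d/p\}<\alpha<m+\min\{1,2s\}$. By interpolation with the mass, $f$ is bounded in $L^{d/\alpha}$. H\"older's inequality then shows that $a$ is bounded, and that for all $v$ and $r$,
\begin{equation}\label{e:morrey}
\int_{B_r(v)}f\lesssim r^{d-\alpha},\qquad\int_{|w|>r}f(v+w)|w|^{q-d}\dd w\lesssim r^{q-\alpha}\quad\text{for }q\in\{m,-2s\}.
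\end{equation}

\smallskip
\noindent\emph{Step 1: $f\leq2$ outside a fixed ball.} Let $\beta=m+1>\alpha$, let $\sigma$ be any unit vector, and define
\[
\zeta=v\cdot\sigma-R_0-Vt,\qquad\Psi=e^{\lambda(t-T)}+\zeta^{-\beta}\quad\text{on }\{\zeta>0\}.
\]
The constants $\lambda,V>0$ are chosen below. We then take $R_0$ so large that $\fin<e^{-\lambda T}$ outside $B_{R_0}$. We claim that $f<\Psi$ on $\{\zeta>0\}$.

On compact time intervals, $f$ is bounded and vanishes uniformly at infinity. So if the claim fails, there is a first contact point $(t_0,v_0)$, with $t_0>0$. Let $\zeta$ now denote its value at this point. There,
\begin{equation}\label{e:contact}
Q(f,f)\geq\partial_t\Psi=\lambda e^{\lambda(t_0-T)}+\beta V\zeta^{-\beta-1}.
\end{equation}
In the estimates that follow, the constants do not depend on $\lambda$, $V$, $R_0$, or $\sigma$.

In $B_{\zeta/2}(v_0)$, write $f=\Psi-(\Psi-f)$. In this ball $\Psi-f\geq0$, $\Psi\gtrsim\zeta^{-\beta}$, and $|D^2\Psi|\lesssim\zeta^{-\beta-2}$. We keep the contribution of $\Psi-f$ only on $B_{\eps\zeta}(v_0)$, where $\eps<\frac12$. With \eqref{e:morrey}, this gives
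\[
\LL f(v_0)\leq C\zeta^{-\beta-2s}+C\zeta^{-\alpha-2s}-(\eps\zeta)^{-2s}\big(c\zeta^{-\beta}-C(\eps\zeta)^{-\alpha}\big)_+ .
\]
Since $\alpha<\beta$, we can fix $\eps$ and then $\zeta_1\in(0,1)$ so that $\LL f(v_0)\leq0$ whenever $\zeta\leq\zeta_1$.

Suppose $\zeta\leq\zeta_1$. Splitting at radius $\zeta/2$ gives $h(v_0)\lesssim\zeta^{m-\beta}+\zeta^{m-\alpha}\lesssim\zeta^{-1}$. Since $f(v_0)\leq2\zeta^{-\beta}$, we get $Q(f,f)(v_0)\lesssim\zeta^{-\beta-1}$. This contradicts \eqref{e:contact} if $V$ is large.

Suppose $\zeta>\zeta_1$. Splitting at radius $\zeta_1/2$ gives $h(v_0)\lesssim1$. Also $\LL f(v_0)\lesssim\zeta^{-\alpha}$, so
\[
Q(f,f)(v_0)\leq C_0\big(e^{\lambda(t_0-T)}+\zeta^{-\alpha}\big).
\]
Take $\lambda=C_0+1$, and then $V$ so large that $C_0\zeta^{-\alpha}<e^{-\lambda T}+\beta V\zeta^{-\beta-1}$ for all $\zeta>\zeta_1$. Again \eqref{e:contact} is contradicted, and the claim follows. As $\sigma$ was arbitrary, $f\leq2$ for $|v|\geq R_0+VT+1$.

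\smallskip
\noindent\emph{Step 2: conclusion.} Let $v_0$ be a maximum point with value $M>2$. By Step 1 and Lemma \ref{l:lower}, $a(v_0)\gtrsim1$. By \eqref{e:morrey}, Lemma \ref{l:maxpoint} applies with $r=CM^{-1/\alpha}$. Since $\alpha<m+2s$, the quantity $Mr^{m+2s}$ tends to zero as $M\to\infty$. Hence $Q(f,f)(v_0)<0$ for large $M$, and \eqref{e:principle} finishes the proof.
\end{proof}

\section{Proof of global existence}\label{s:global}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\fin\not\equiv0$. Let $f$ be the maximal solution from Theorem \ref{t:local}, and suppose $T_*<\infty$. We reach a contradiction by showing that $f$ is bounded.

If $\gamma\geq-2$, this is Theorem \ref{t:max}. That covers case (i) and part of case (ii). Case (iii) is Proposition \ref{p:potential}.

In the rest of case (ii), we have $0<m<1$. If $\gamma+2s\geq-2$, take $p=3.01$, so that $3/p<1\leq m+\min\{1,2s\}$. If $\gamma\geq-\frac94$, take $p=4$, so that $3/p\leq m$. In either situation, Theorem \ref{t:Lp} bounds the $L^p$ norm, and Proposition \ref{p:Lp} shows that $f$ is bounded.

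Thus $T_*=\infty$. The monotonicity of the potential is Theorem \ref{t:potential}.
\end{proof}

\section{Local existence}\label{s:local}

For $0<\eps\leq1$, let
\[
\LL_\eps=\frac{e^{\eps\LL}-1}\eps=\frac1\eps\int_0^\eps e^{\tau\LL}\LL\dd\tau,\qquad Q_\eps(f,g)=a[f]\LL_\eps g-g\LL_\eps a[f],
\]
and put $\LL_0=\LL$, $Q_0=Q$. The operator $e^{\tau\LL}$ is convolution with an even probability density. Therefore, for $1\leq q\leq\infty$,
\begin{equation}\label{e:Leps}
\|\LL_\eps u\|_{L^q}\leq\|\LL u\|_{L^q},\qquad\|(\LL_\eps-\LL)u\|_{L^q}\leq\eps\|\LL^2u\|_{L^q},\qquad 2u\LL_\eps u\leq\LL_\eps(u^2).
\end{equation}
The derivatives of order $j$ of the symbol of $\LL_\eps$ are $O(|\xi|^{2s-j})$, uniformly in $\eps$.

\begin{lemma}\label{l:energy}
Let $k\geq d$, $0\leq\eps\leq1$, and $0\leq f\in X$. For a suitable equivalent inner product on $H^k$,
\[
(Q_\eps(f,f),f)_{H^k}\leq C_kN\|f\|_{H^k}^2,\qquad N=\|f\|_{L^1}+\|f\|_{L^\infty},
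\]
with $C_k$ independent of $\eps$. For $\eps>0$, it is enough that $0\leq f\in L^1\cap H^k$.
\end{lemma}

\begin{proof}
Let $(\Delta_j)_{j\geq0}$ be an inhomogeneous Littlewood--Paley decomposition with real radial symbols (see \cite{BCD}). We use the inner product $\sum_j4^{jk}(\Delta_j\cdot,\Delta_j\cdot)$, where $(\cdot,\cdot)$ is that of $L^2$. We have
\begin{equation}\label{e:a-blocks}
\|a\|_{L^\infty}+\|\LL_\eps a\|_{L^\infty}\lesssim N,\qquad\|\Delta_ia\|_{L^q}\lesssim2^{-(m+2s)i}\|\Delta_if\|_{L^q}\quad(i\geq1).
\end{equation}
In particular $\|Q_\eps(f,f)\|_{L^2}\lesssim N\|f\|_{H^2}$, which takes care of $j\leq10$.

For $j>10$, write $a=b+\sum_{i>j-5}\Delta_ia$. In the contribution of $\Delta_ia$ to $\Delta_jQ_\eps(f,f)$, only frequencies $O(2^i)$ of the other factor $f$ appear. By Bernstein's inequality and \eqref{e:a-blocks}, this contribution has $L^2$ norm at most
\[
C2^{2si}\|\Delta_ia\|_{L^2}\|f\|_{L^\infty}\lesssim N\|\Delta_if\|_{L^2}.
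\]
These terms are acceptable, because $\sum_j\sum_{i>j-5}4^{jk}\|\Delta_if\|_{L^2}\|\Delta_jf\|_{L^2}\lesssim\|f\|_{H^k}^2$.

In the contribution of $b$, we may replace $f$ by $F=\sum_{|i-j|\leq3}\Delta_if$. From $a\geq0$ and \eqref{e:a-blocks},
\[
\|\LL_\eps b\|_{L^\infty}\lesssim N,\qquad b\geq-CN2^{-2sj},\qquad\|D^2b\|_{L^\infty}\lesssim N2^{(2-2s)j}.
\]
The first of these bounds controls the term $F\LL_\eps b$. It remains to show that
\begin{equation}\label{e:low}
(\Delta_j(b\LL_\eps F),\Delta_jF)=(b\LL_\eps\Delta_jF,\Delta_jF)+([\Delta_j,b]\LL_\eps F,\Delta_jF)\leq CN\|F\|_{L^2}^2.
\end{equation}
For the first term, multiply the last inequality in \eqref{e:Leps} by $b+CN2^{-2sj}\geq0$ and integrate. This bounds the term by $\frac12\int(\Delta_jF)^2\LL_\eps b+CN\|F\|_{L^2}^2\lesssim N\|F\|_{L^2}^2$.

For the second term, Taylor's formula gives $[\Delta_j,b]=\sum_l(\partial_lb)T_l+O(4^{-j}\|D^2b\|_{L^\infty})$ in operator norm on $L^2$. Here $T_l$ is convolution with an odd kernel of $L^1$ norm $O(2^{-j})$. Since $\|\LL_\eps F\|_{L^2}\lesssim2^{2sj}\|F\|_{L^2}$, the remainder is acceptable. The error made in commuting $\Delta_j$ with $\partial_lb$ has the same size. We are left with $((\partial_lb)S_lF,F)$, where $S_l=\Delta_jT_l\LL_\eps$. This operator is antisymmetric, and its kernel has first absolute moment $O(2^{(2s-2)j})$. Hence
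\[
((\partial_lb)S_lF,F)=\tfrac12([\partial_lb,S_l]F,F)\lesssim2^{(2s-2)j}\|D^2b\|_{L^\infty}\|F\|_{L^2}^2\lesssim N\|F\|^2_{L^2}.
\]
This proves \eqref{e:low}, and summing in $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
For $\eps>0$,
\[
Q_\eps(f,g)=\eps^{-1}\big(a[f]\,e^{\eps\LL}g-g\,e^{\eps\LL}a[f]\big)
\]
is a bounded bilinear map on $L^1\cap H^k$ for each integer $k\geq d$, because $a[f]\in W^{k,\infty}+H^k$. So $\partial_tf^\eps=Q_\eps(f^\eps,f^\eps)$, $f^\eps(0)=\fin$, is locally solvable as an ordinary differential equation. The solution is nonnegative: on bounded sets of nonnegative functions, $Q_\eps(f,f)+\lambda f\geq0$ for large $\lambda$, so the Picard iteration for $e^{\lambda t}f^\eps$ preserves the sign. Mass is conserved because $\int Q_\eps(f,g)=0$.

Lemma \ref{l:energy} with $k=d$ gives a time $T>0$, depending only on $\|\fin\|_{L^1\cap H^d}$, up to which the $f^\eps$ exist and are uniformly bounded in $L^1\cap H^d\subset L^\infty$. The same lemma then bounds them in every $H^k$ on $[0,T]$, uniformly in $\eps$.

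Next we record three $L^1$ estimates, for $f\geq0$ and $g$ in a bounded subset of $X$, and $0\leq\eps\leq1$:
\begin{equation}\label{e:L1}
\|(Q_\eps-Q)(f,g)\|_{L^1}\lesssim\eps,\qquad\|Q_\eps(g,f)\|_{L^1}\lesssim\|g\|_{L^1},\qquad\int\operatorname{sgn}(g)\,Q_\eps(f,g)\leq0 .
\end{equation}
To prove the first two, fix $q>1$ close to $1$. The norms of $a[g]$ and $\LL_\eps a[g]$ in $L^1+L^{q'}$ are $O(\|g\|_{L^1})$. The functions $f$, $\LL f$, and $\LL^2g$ are bounded in $L^q\cap L^\infty$, and $\LL^2a[f]$ is bounded in $L^\infty$. Now use \eqref{e:Leps} and H\"older's inequality. For $\eps>0$, the third estimate follows from $\operatorname{sgn}(g)Q_\eps(f,g)\leq Q_\eps(f,|g|)$. It extends to $\eps=0$ by the first.

The difference $g=f^\eps-f^{\eps'}$ solves
\[
\partial_tg=Q_\eps(f^\eps,g)+Q_\eps(g,f^{\eps'})+(Q_\eps-Q_{\eps'})(f^{\eps'},f^{\eps'}).
\]
By \eqref{e:L1} and Gr\"onwall's inequality, $\|g\|_{L^1}\lesssim\eps+\eps'$ on $[0,T]$. By interpolation, $f^\eps$ converges in $C([0,T];X)$. The bounds of Section \ref{s:form} show that $Q:X\times X\to X$ is continuous. So the limit is a nonnegative solution in $C^\infty([0,T];X)$ with constant mass. The same $L^1$ argument with $\eps=\eps'=0$ gives uniqueness.

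Finally, suppose that $f$ is bounded on $[0,T_*)\times\R^d$ with $T_*<\infty$. Lemma \ref{l:energy} with $\eps=0$ bounds its $H^d$ norm on this interval. Restarting close to $T_*$ then extends the solution past $T_*$.
\end{proof}

\appendix

\section{Technical lemmas}\label{s:app}

Here $d=3$ and $0<m<1$, and the notation is that of Section \ref{s:mono}.

\begin{lemma}\label{l:symbol}
Let $0<r<1$, let $A_1,A_2$ be as in \eqref{e:A}, and let $y=\sqrt{A_2/A_1}$. Then \eqref{e:symbol} holds.
\end{lemma}

\begin{proof}
When $\ell>r$, the shortest side of the triangle is $r$. So $\theta\leq\pi/3$ and $\frac12\leq\ell\leq2$. The ratio $x^2\ell/(\ell-1)^2=x^2/(4\sinh^2\frac x2)$ decreases in $|x|$, and it equals $2\log^22>\frac{24}{25}$ at $|x|=\log2$. Thus $\E_r'[x^2]\geq A_2$.

By AM--GM, $\frac52u\leq0.9+4u^3$. Hence
\[
1+\tfrac53u^3\leq1+\tfrac52u-\tfrac56u^3\leq1.9\big(1+\tfrac53u^3\big),
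\]
which gives $\frac12\leq y^2\leq1$. In particular, $|x|\leq\log 2\leq y$.

\smallskip
\noindent\emph{Case 1: $n\geq1$.} It suffices to show that $|P_n(\cos\theta)|\leq\cos\theta$ for $\theta\leq\pi/3$. For $n\leq3$ this follows from the explicit polynomials. For $n\geq4$, put $S=\sin^2\theta\in[0,\frac34]$. Laplace's integral formula gives
\[
|P_n(\cos\theta)|\leq\frac1\pi\int_0^\pi(1-S\sin^2\phi)^2\dd\phi=1-S+\tfrac38S^2\leq\sqrt{1-S}.
\]
The last inequality compares a convex function with a concave one, and holds at both endpoints.

\smallskip
\noindent\emph{Case 2: $n=0$ and $|\tau|y\leq2\pi$.} The function $(1-\cos\xi)/\xi^2$ decreases on $(0,2\pi]$. So $1-\cos\tau x\geq(x/y)^2(1-\cos\tau y)$. Apply $\E_r'$ and use $\E'_r[x^2]\geq A_1y^2$.

\smallskip
\noindent\emph{Case 3: $n=0$ and $|\tau|y>2\pi$.} Then $|\tau|>2\pi$. Keeping only the region $\ell>1$, it is enough to prove
\[
I:=\int_0^b(1-\cos\tau x)e^{2x}\dd x\geq4rA_1,\qquad b=\log(1+r).
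\]
If $r\leq\frac12$, then $4b^2\leq\frac23$ and $b\geq0.8r$. Since $1-\frac{\sin\xi}\xi\geq\min\{\xi^2/\pi^2,\frac23\}$, we get
\[
I\geq b\Big(1-\frac{\sin\tau b}{\tau b}\Big)\geq4b^3\geq\tfrac{16}9r^3=4rA_1 .
\]
If $r>\frac12$, then $4rA_1=-\frac59+\frac53r-\frac49r^3$, while
\[
I=r+\frac{r^2}2-\operatorname{Re}\frac{e^{(2+i\tau)b}-1}{2+i\tau}\geq r+\frac{r^2}2-0.16(1+r)^2 .
\]
The right-hand side minus $4rA_1$ is convex on $[\frac12,1]$. At $r=\frac23$, its value exceeds $0.02$ and its derivative lies in $(0,0.06)$. So it is positive on $[\frac12,1]$.
\end{proof}

\begin{lemma}\label{l:constants}
Let $L$ be given by \eqref{e:L}, and $R(r)=m^{-1}\E_r[1-\ell^{-m}]$. Then
\[
\int_0^1W(r)\big[L(r)-(p-1)R(r)\big]\frac{\mathrm dr}r\geq0
\]
if either {\rm(a)} $m+2s\geq1$ and $3\leq p\leq3.01$, or {\rm(b)} $m\geq\frac34$ and $p=4$.
\end{lemma}

\begin{proof}
We have $\E_r\ell^{-m}=\frac{(1+r)^{2-m}-(1-r)^{2-m}}{2r(2-m)}$. The binomial series gives
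\[
R=(1-m)S_m,\qquad S_m(r)=\sum_{k\geq1}\frac{(m+1)(m+2)\cdots(m+2k-2)}{(2k+1)!}\,r^{2k},
\]
where the numerator is $1$ for $k=1$. The coefficients are increasing and convex in $m$, so $S_m\leq(1-m)S_0+mS_1\leq S_1$. Since $S_0(1)=\log2-\frac12$ and $S_1(1)=1-\log2$, bounding the tails of the series by multiples of $r^6$ yields
\begin{equation}\label{e:S}
S_0\leq\bar S:=\frac{r^2}6+\frac{r^4}{60}+\frac{r^6}{100},\qquad S_1\leq\frac{r^2}6+\frac{r^4}{20}+0.091r^6\leq1.6\,\bar S .
\end{equation}

\smallskip
\noindent\emph{Case (a).} For $r\leq\frac12$, \eqref{e:S} gives $2R\leq(1-m)(0.343+0.027m)r^2$. Also $L\geq0.435(1-0.203m)r^2$. Hence
\begin{equation}\label{e:pos}
L-2R\geq0.092(1+2.4m)r^2\qquad(r\leq\tfrac12).
\end{equation}
For all $r$, we have $R\leq(1-m)(1+0.6m)\bar S\leq2^{-m/2}\bar S$. For $r>\frac12$, define
\[
\kappa(r)=2\bar S-0.163r-\frac{(2r-1)^2}{8r^2}.
\]
Using $2\bar S\geq r^2/3$ and $0.163<\frac16$, we see that $\kappa\geq(2r-1)(4r^3-6r+3)/(24r^2)\geq0$. Therefore
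\begin{equation}\label{e:neg}
L-2R\geq-2^{-m/2}\kappa\geq-\kappa\qquad(r>\tfrac12).
\end{equation}
Let $\Lambda(r)$ be the right-most member of \eqref{e:pos} or \eqref{e:neg}, minus $\bar S/100$. Then $L-(p-1)R\geq\Lambda$, and $\Lambda$ is positive on $(0,\frac12]$ and negative on $(\frac12,1)$.

Put $W_0(r)=r^{m-1}+r$. Since $2s+\frac m2\geq1-\frac m2>0$, the ratio
\[
\frac W{W_0}=\frac{\cosh\big((2s+\frac m2)\log r\big)}{\cosh\big((1-\frac m2)\log r\big)}
\]
is nonincreasing on $(0,1)$. Thus $W\Lambda\geq\frac{W(1/2)}{W_0(1/2)}W_0\Lambda$, and it suffices to show $\int_0^1W_0\Lambda\,\mathrm dr/r\geq0$. There are three contributions.

First, using $2^m(1+m)\leq1+3m$, the contribution of \eqref{e:pos} is
\[
0.092(1+2.4m)\int_0^{1/2}(r^m+r^2)\dd r\geq0.092(1+2.4m)\Big(\frac1{2(1+3m)}+\frac1{24}\Big)\geq0.046 .
\]
The last step is equivalent to $1-1.8m+7.2m^2\geq0$. For the other two, we use $W_0/r\leq r^{-2}+1$ and compute
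\[
\begin{split}
\int_{1/2}^1\kappa\,(r^{-2}+1)\dd r&=\Big(\frac16+\frac{77}{720}+\frac{31}{3000}+\frac{127}{44800}\Big)-0.163\Big(\log2+\frac38\Big)-\Big(\frac5{12}-\frac{\log2}2\Big)\\
&<0.2868-0.1741-0.0700<0.043,
\end{split}
\]
and $\frac1{100}\int_0^1\bar S\,(r^{-2}+1)\dd r<0.0025$. Since $0.046>0.043+0.0025$, case (a) follows.

\smallskip
\noindent\emph{Case (b).} Here the integrand is nonnegative. By \eqref{e:S}, $3R\leq\frac34S_1\leq0.125r^2+0.106r^4$. For $r\leq\frac12$, this is less than $0.35r^2\leq L$. For $r>\frac12$, we have $L\geq0.115r+\frac18(2r-1)^2$, so
\[
L-3R\geq0.125-0.385r+0.375r^2-0.106r^4 .
\]
This polynomial is decreasing for $r>0$, because $0.75r\leq0.385+0.424r^3$ by AM--GM. Its value at $r=1$ is $0.009$.
\end{proof}

\end{document}
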